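# The rate–distance tradeoff of quantum locally recoverable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal asymptotic tradeoff between rate and distance for quantum locally recoverable codes over most of the range of rates. The codes may be impure or non-stabilizer, and their recovering sets may overlap. For single erasures the result covers every locality and every rate at least $10/39$. For large locality it covers every rate above $(\sqrt2-1)/2\approx0.207$. The optimum is attained by explicit codes with disjoint recovering sets. We then show that this formula fails at low rates: for large locality and rate at most $1/12$, codes with overlapping recovering sets beat every code with disjoint ones. This answers a question of Golowich and Guruswami.

## 1. Introduction

### 1.1 Setting

Let $\mathcal Q\subseteq(\mathbb C^Q)^{\otimes n}$ be a quantum code with $k=\log_Q\dim\mathcal Q>0$ and distance $d$. Fix integers $r\ge\delta\ge2$ and put
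$$t=\delta-1,\qquad N=r+t,\qquad s=r-t .$$
We write $x_+=\max(x,0)$.

A *recovering set* is a set $J\subseteq[n]$ with $|J|\le N$ such that the erasure of any $I\subseteq J$ with $|I|\le t$ can be corrected by a channel acting on $J$. The code is an *$(r,\delta)$-qLRC* if its recovering sets cover $[n]$ [2]. It is *partitioned* if some recovering sets partition $[n]$.

For $\delta=2$, the original definition of Golowich and Guruswami [1] asks only that each qudit $i$ be recoverable within some set $J_i\ni i$ of size at most $r+1$. We call this the *weak definition*. (Their locality parameter is our $N$.)

A pair $(R,\Delta)$ is *achievable* if there are $(r,\delta)$-qLRCs, over arbitrary alphabets, with $n\to\infty$, $\liminf k/n\ge R$ and $\liminf d/n\ge\Delta$. For $0<R<s/N$, let $\Delta^*(R)$ be the supremum of the achievable $\Delta$.

The classical version of this function is known. The bound of Gopalan, Huang, Simitci and Yekhanin [7] is attained by the partitioned codes of Tamo and Barg [8].

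### 1.2 Previous results

For codes partitioned into recovering sets of size $N$, Golowich and Guruswami [1] (for $\delta=2$) and Guruswami, Kshirsagar and Trivedi [3] proved
$$k\le \frac sN n-2\Big(d-1-t\Big\lceil\frac{d-1}r\Big\rceil\Big).\tag{1}$$
Asymptotically, this says
$$\Delta\le\Delta_0(R):=\frac r{2N}-\frac{r}{2s}R .$$

For general codes, the best bound is that of [1], extended to all $\delta$ by Ma and Shi [4]. Its asymptotic form is
$$R\le\frac rN\Big(\frac rN(1-\Delta)-\Delta\Big).\tag{2}$$
This is weaker than (1) at every rate. Because of this gap, Golowich and Guruswami raised the possibility that qLRCs benefit from overlapping recovering sets.

The explicit folded quantum Tamo–Barg codes reach relative distance $\frac{1-R}2-O(\sqrt{\delta/r})$. Random codes were shown to reach $\frac{1-R}2-O(\delta/r)$, with a constant that does not match the upper bounds [1, 3]. Impure codes can exceed the bounds for pure codes [5].

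The impure families in [4, 5, 6] that are optimal for (1) have either $r=\delta$ or distance bounded in terms of $r$. The most recent are due to Li, Li, Luo and Ling [6]. Ma and Shi [4] also settle the case of linear stabilizer codes with $r=\delta$. To our knowledge, $\Delta^*(R)$ was not known at any rate for any $r>\delta$.

### 1.3 New results

Put
$$R_\infty=\frac{\sqrt2-1}2,\qquad R_r=\frac{r(r-1)}{(r+1)\big(2r-5+\sqrt{8(r-1)(r-3)}\,\big)} .$$
Thus $R_5=10/39$, $R_{10}<0.219$, and $R_r\to R_\infty$.

**Theorem 1 (the tradeoff).** We always have $\Delta^*(R)\ge\Delta_0(R)$. Equality holds in each of the following cases.

- (a) $\Delta_0(R)<\delta/N$. This includes every rate when $r\le2\delta$.
- (b) $\delta=2$, $r\ge4$ and $R\ge R_r$. This case also holds under the weak definition.
- (c) $R\ge R_\infty+C\,t/r$, where $C$ is an absolute constant.

In particular, for $\delta=2$, equality holds for every $r$ and every $R\ge10/39$.

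The lower bound comes from codes that are optimal among partitioned codes at every length and dimension.

**Theorem 2 (explicit codes).** Let $n=mN$ and $1\le k\le sm$. Let $q\ge\max(N,m+1)$ be a prime power, and put $\tau=\lfloor(sm-k)/2\rfloor$. There is an explicit partitioned CSS $(r,\delta)$-qLRC with parameters $[[n,k,d]]_{q^s}$, where
$$d=\tau+1+t\Big\lceil\frac{\tau+1}s\Big\rceil .$$
No code with the same $n$ and $k$ that is partitioned into $m$ recovering sets has larger distance.

For fixed $r\ge2t$, the code can be decoded in polynomial time from any $\lfloor(d-t)/2\rfloor$ errors. For $\delta=2$ this is the full unique-decoding radius.

To describe low rates, define the *locality penalty* $P(R)$ by
$$\Delta^*(R)=\frac{1-R}2-\frac t{2r}\,P(R).$$
As $r/t\to\infty$, the penalty of the best partitioned codes tends to $1+R$. The bound (2) gives only $P(R)\ge(1+3R)/2-o(1)$.

**Theorem 3 (overlap helps).** Let $r/t\to\infty$. In (a)–(c), the rate $0<R<1$ is fixed.

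- (a) If $R\le1/12$, then $\limsup P(R)<1+R$. Hence, for large $r/t$, there are qLRCs of rate $R$ with strictly larger relative distance than every partitioned family.
- (b) $\liminf P(R)\ge\min\{1+R,\ \tfrac12+R+\sqrt{R(1+R)}\}$.
- (c) $\limsup P(R)\le\frac12+O(\sqrt{R\log(1/R)})$ for small $R$.
- (d) $\sup_{R>0}\Delta^*(R)=\frac12-(1+o(1))\frac t{4r}$. The corresponding value for partitioned codes is $\frac12-\frac t{2N}$.

So each known bound is right at one end. The partitioned bound (1) governs all codes at high rates, while the general bound (2) is tight to first order in $t/r$ near rate zero.

## 2. How much information a set of qudits can hold

We use the entropic view of the quantum Singleton bound [15]. Maximally entangle $\mathcal Q$ with a reference system $\mathsf E$. Put $f(A)=\frac12I(\mathsf E:A)$ for $A\subseteq[n]$, with logarithms to base $Q$. This function has four properties.

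- **(F1)** $f(A)+f(A^c)=k$.
- **(F2)** $0\le f(A\cup\{i\})-f(A)\le1$.
- **(F3)** $f(A)=0$ if $|A|<d$.
- **(F4)** Suppose that $I\subseteq J$ is recoverable within $J$. If $J\setminus I$ is contained in $A$ or is disjoint from $A$, then $f(A\cup I)=f(A\setminus I)$.

Property (F1) holds because the global state is pure. Property (F2) is the standard bound $0\le I(\mathsf E:i\mid A)\le2$. Property (F3) says that correctable sets decouple from the reference. The first case of (F4) follows from data processing, applied to the recovery channel. The second follows from the first and (F1).

The next lemma shows that locality lowers the slope in (F2) from $1$ to $s/r$ on average, for every set.

**Lemma 4.** For every integer $0\le e<d$ and every $A\subseteq[n]$,
$$f(A)\le\frac sr(|A|-e)_++s .$$
This also holds under the weak definition.

*Proof.* Pick $i\in A$ and a recovering set $J$ for $i$. Put $w=|A\cap J|$.

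If $w>r$, then $I=(J\setminus A)\cup\{i\}$ has size at most $t$. By (F4), deleting $i$ from $A$ does not change $f$.

If $w\le r$, choose $I\subseteq A\cap J$ containing $i$, with $|I|=\min(w,t)$. Delete the other points of $A\cap J$, and then delete $I$. By (F2) and (F4), this lowers $f$ by at most $(w-t)_+\le sw/r$.

In either case we delete between $1$ and $r$ points and lose at most $s/r$ per point. Repeat until at most $e$ points remain, and apply (F3). If $t=1$, only $I=\{i\}$ is used. ∎

## 3. Explicit codes

The construction is a two-sided CSS version of the classical concatenation of rank-metric or sum-rank codes with local MDS codes [11, 12]. CSS codes from Gabidulin codes appear in [14].

### 3.1 A lifting lemma

Let $\mathbb F=\mathbb F_{q^K}$ and $m\le q-1$. For a vector $z$ over $\mathbb F$, let $\operatorname{rk}z$ be the dimension of the $\mathbb F_q$-span of its entries. The *sum-rank weight* of $(z_1,\dots,z_m)\in(\mathbb F^K)^m$ is $\sum_l\operatorname{rk}z_l$.

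Take a primitive element $\zeta$ of $\mathbb F$ and an $\mathbb F_q$-basis $\beta_1,\dots,\beta_K$. The *linearized Reed–Solomon code* $L_a$ is spanned by the vectors
$$\big(\zeta^{(l-1)(q^i-1)/(q-1)}\beta_j^{q^i}\big)_{1\le l\le m,\ 1\le j\le K},\qquad 0\le i<a .$$
These codes are nested. We use three known facts.

- The code $L_a$ has dimension $a$ and minimum sum-rank weight $mK-a+1$ [9, Theorem 4].
- Its dual is a linearized Reed–Solomon code for the inverse automorphism, with minimum sum-rank weight $a+1$ [10, Theorem 4].
- Such a code of redundancy at least $\tau$ has a polynomial-time decoder for errors and row erasures [13]. Given $\mathbb F_q$-subspaces $U_l\subseteq\mathbb F$, it recovers an error $z$ from its syndrome whenever
$$\sum_l\big(\dim U_l+2\operatorname{rk}(z_l\bmod U_l)\big)\le\tau .\tag{3}$$

For a linear code $V$, let $V[A]$ denote the subcode supported in $A$.

**Lemma 5.** Let $V_0\subset V_1\subseteq\mathbb F_q^\Omega$ with $\dim V_1/V_0=K$. Let $m\le q-1$, $\tau\ge0$ and $1\le\kappa\le mK-2\tau$. There is a CSS code over $\mathbb F$ on $m$ copies of $\Omega$, with $\kappa$ logical qudits, that has the following properties.

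1. On each copy, $V_0$ consists of $X$-stabilizers and $V_1^\perp$ consists of $Z$-stabilizers.
2. If a nontrivial logical $X$-operator is supported in sets $A_1,\dots,A_m$ of the $m$ copies, then $\sum_l\min(K,\dim V_1[A_l])\ge\tau+1$. The same holds for $Z$-operators, with $V_0^\perp$ in place of $V_1$.

*Proof.* The spaces $V_1/V_0$ and $V_0^\perp/V_1^\perp$ are dual under the dot product. Dual bases give surjections $\varphi:V_1\to\mathbb F_q^K$ and $\varphi':V_0^\perp\to\mathbb F_q^K$ with $x\cdot y=\varphi(x)\cdot\varphi'(y)$. Extend scalars to $\mathbb F$, apply the maps blockwise, and set
$$C_X=\{x\in V_1^m:\varphi(x)\in L_{\tau+\kappa}\},\qquad C_Z=\{y\in(V_0^\perp)^m:\varphi'(y)\in L_\tau^\perp\}.$$
Then $C_Z^\perp=\{x\in V_1^m:\varphi(x)\in L_\tau\}$ has codimension $\kappa$ in $C_X$. This gives a CSS code with property 1.

If $x\in C_X\setminus C_Z^\perp$, then $\varphi(x)$ is a nonzero word of $L_{\tau+\kappa}$. Its sum-rank weight is therefore at least $\tau+1$. The block $x_l$ is an $\mathbb F$-linear combination of $\dim V_1[A_l]$ vectors over $\mathbb F_q$. Since $\varphi$ is defined over $\mathbb F_q$,
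$$\operatorname{rk}\varphi(x_l)\le\min(K,\dim V_1[A_l]).$$
Summing over $l$ gives property 2. The argument for $Z$ is the same, using $L_\tau^\perp$. ∎

### 3.2 Proof of Theorem 2

**Construction.** Apply Lemma 5 to nested Reed–Solomon codes $V_0\subset V_1$ of length $N$ and dimensions $t$ and $r$. Here $K=s$ and $\kappa=k$.

Both $V_1$ and $V_0^\perp$ are MDS codes of distance $t+1$. Measuring the checks of a block therefore identifies any Pauli error on $t$ known positions of that block. So each block is a recovering set.

For either MDS code, $\dim V[A]=(|A|-t)_+$. Thus the block weights $w_l$ of a nontrivial logical $X$- or $Z$-operator satisfy
$$\sum_l\min\big(s,(w_l-t)_+\big)\ge\tau+1 .$$
At least $\lceil(\tau+1)/s\rceil$ terms are nonzero, so $\sum_lw_l\ge d$.

Since $d\ge(\tau+1)r/s\ge r(sm-k)/(2s)$, this also proves $\Delta^*(R)\ge\Delta_0(R)$.

**Optimality.** This is the argument behind (1). Suppose that a code partitioned into $m$ recovering sets has distance greater than $d$. Divide each block into $t$ left, $s$ middle and $t$ right positions, and list the $sm$ middle positions block by block.

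Let $A$ consist of all left positions and the first $\tau+1$ middle positions. Let $B$ consist of all right positions and the last $\tau+1$ middle positions.

By (F4), we may delete from $A$ the left positions of every block in which $A$ has no middle position. Exactly $d$ points remain, so $f(A)=0$. Likewise $f(B)=0$. Then (F1) and (F2) give
$$k\le|(A\cup B)^c|=(sm-2\tau-2)_+<k,$$
a contradiction.

**Decoding.** Assume $r\ge2t$. Consider an $X$-error $x$ with block weights $w_l$ and total weight at most $(d-t)/2$. The case of $Z$-errors is symmetric.

Fix an $\mathbb F_q$-linear projection $\Pi$ onto $V_1$. The syndrome reveals each $y_l=x_l-\Pi x_l$, and it reveals $z=(\varphi\Pi x_l)_l$ modulo $L_{\tau+k}$.

Fix a block and write $w=w_l$. Let $U$ be the $\mathbb F_q$-span of the entries of $y_l$, and put $v=\dim U\le\min(t,w)$. Modulo $U$, the vector $x_l$ satisfies the checks of $V_1$ and is supported on at most $w$ positions. Hence
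$$\operatorname{rk}(z_l\bmod U)\le\psi(w):=\min\{(w-t)_+,\ s-v\}.$$
The block contributes at most $v+2\psi(w)$ to (3) if we take $U_l=U$. It contributes $s$ if we take $U_l=\mathbb F$.

As in generalized minimum distance decoding [16], take $U_l=\mathbb F$ with probability
$$\alpha=\frac{v(2s-r)}{r(s-v)}\in[0,1].$$
(If $v=s$, then $r=2s$, and we take $\alpha=0$.) We have
$$\alpha s+(1-\alpha)v=2sv/r,\qquad(1-\alpha)(s-v)=s(r-2v)/r .$$
The inequality $(1-\alpha)\psi(w)\le s(w-v)/r$ holds at $w=v$ and for $w\ge r-v$. It holds in between because $\psi$ is convex there. So the expected contribution of the block is at most $2sw/r$, and the expected total is at most $s(d-t)/r<\tau+1$.

Use one uniform random threshold for all blocks. There are then at most $t+2$ distinct runs. One of them satisfies (3) and recovers $x$ modulo $V_0^m$.

Try all runs. For each candidate, find a minimum-weight representative modulo $V_0^m$ by trying the $2^N$ supports in each block. Accept it if it has the right syndrome and weight at most $(d-t)/2$. An accepted vector differs from $x$ by a word of $C_X$ of weight less than $d$, which is a stabilizer. ∎

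## 4. The converse for small distance

The following bound gives Theorem 1(a). Note that $r\le2\delta$ is equivalent to $r/(2N)\le\delta/N$.

**Proposition 6.** Put $\beta=\min(\delta/N,\,r/(2N))$. Every $(r,\delta)$-qLRC satisfies
$$k\le\frac sNn-\frac{2s}re+6N$$
for all integers $0\le e<d$ with $e\le\beta n$.

*Proof.* **Step 1: removing small intersections.** We use the no-cloning observation of [1]. Suppose that two distinct recovering sets meet in $W=J\cap J'$, where $1\le|W|\le t$. Let $O=\mathsf E\cup J^c$, and let $S$ denote entropy.

Recovery of $W$ within $J$ gives $I(O:J\setminus W)=2S(O)$. By purity, $I(W:O)=0$ and $I(W:J\setminus W)=2S(W)$. The same holds for $J'$. Since $J'\setminus W\subseteq O$,
$$2S(W)=I(W:J'\setminus W)\le I(W:O)=0 .$$

So $W$ is in a fixed pure state. Replace that state by $|0\rangle^{\otimes W}$, which changes neither $k$ nor $d$. The singletons of $W$ are now recovering sets. So is $J''\setminus W$ for each old recovering set $J''$, because the recovery channel can prepare the old state of $W$ as an ancilla.

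This replacement reduces the number of points that lie in two members of the cover. Repeating it, we obtain a cover in which distinct members are disjoint or share at least $t+1$ points.

**Step 2: generating sets.** Say that $G$ *generates* $X$ if $f(G\cup Z)=f(X\cup Z)$ for every $Z$.

Let $X$ be a union of recovering sets, added one at a time. If a set adds $\nu$ new points, keep $(\nu-t)_+$ of them. By (F4), the kept points generate $X$. Their number is at most $\theta|X|$, where $\theta=r/N$.

If every set after the first meets an earlier one, then $\nu\le r-1$ for those sets. The number of kept points is then at most $\theta'|X|+N$, where $\theta'=1-t/(r-1)$. Note that
$$\frac{\theta-\theta'}{1-\theta'}=\frac\delta N\ge\beta .\tag{4}$$

**Step 3: splitting a component.** Let $C\subseteq[n]$ be a connected component of the cover, and let $0\le b\le\beta|C|$. Grow a connected union $X\subseteq C$ until $|X|\ge|C|-b$ for the first time. Then $|C\setminus X|\le b$. By (4), the set $X$ has a generating set of size at most
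$$\theta'(|C|-b)+2N\le\theta|C|-b+2N .$$

We may also exchange the two parts. So, for every $b\in[0,\theta|C|]$ outside the open interval $(\beta|C|,(\theta-\beta)|C|)$, we can split $C$ into two parts with generating sets of sizes at most $b+2N$ and $\theta|C|-b+2N$.

**Step 4: splitting $[n]$.** List the components. Split one of them as in Step 3, put all earlier ones in the first part, and put all later ones in the second. This gives generating sets $G_1,G_2$ of complementary parts, with
$$|G_1|\le b+2N,\qquad|G_2|\le\theta n-b+2N .$$

Every $b\in[0,\theta n]$ can be obtained, except those in a union of disjoint open intervals, each of length at most $(\theta-2\beta)n$. These intervals cannot cover the closed interval $[\beta n,(\theta-\beta)n]$. So we can arrange that $b\ge e$ and $\theta n-b\ge e$. By (F1) and Lemma 4,
$$k=f(G_1)+f(G_2)\le\frac sr(\theta n-2e+4N)+2s .\qquad∎$$

**Remark.** For a partitioned code, distributing whole blocks gives $|G_1|,|G_2|\le\theta n/2+N$. Hence partitioned codes satisfy $\Delta\le\Delta_0(R)$ at every rate, even when their blocks have unequal sizes.

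## 5. The converse for large distance

Throughout this section, assume either that $t=1$, $r\ge3$ and $\rho=r$, or that $t\ge2$, $r\ge5t$ and $\rho=r/t+4$.

**Proposition 7.** Every achievable pair with $R,\Delta>0$ satisfies $\Delta\le\Delta_0(R)$ or
$$\rho\,(1-R-2\Delta)\ge\Big(\sqrt{R+\Delta}+\sqrt{R/2}\Big)^2 .\tag{5}$$
For $t=1$, this also holds under the weak definition.

The proofs of (2) in [1, 4] select locally recoverable qudits greedily, in two successive rounds. We run the two rounds simultaneously and assign recovering sets to them at random. The bias of the assignment is adapted to the code.

### 5.1 Two-sided selections

We grow sets $X,Y\subseteq[n]$ and a set $T\subseteq X\cap Y$ of *marked* points. All three start empty.

An *$X$-step* with a recovering set $J$ chooses $I\subseteq J\setminus X$ with $|I|=\min(t,|J\setminus X|)$. It adds $J$ to $X$, and adds $I$ to both $Y$ and $T$. A *$Y$-step* is defined symmetrically. The sets $I$ of different steps are disjoint.

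**Lemma 8.** Let $0\le e<d$. Suppose that, after some steps, $|X|,|Y|\le n-e$ and $|X\cap Y|\le n-2e$. Then
$$k\le\frac sr(n-2e)+\frac tr|X\cap Y|-|T|+2s .\tag{6}$$
In particular,
$$k\le n-2e-|T|+2s .\tag{7}$$

*Proof.* By the size conditions, we can partition $(X\cap Y)^c$ into sets $A\supseteq X\setminus Y$ and $B\supseteq Y\setminus X$, each of size at least $e$. Write $T=T_X\sqcup T_Y$ according to the type of step.

Delete the marked sets from $B\cup T_X$ in the order of their creation. The set $J$ of an $X$-step avoids $B$ and all points marked by later $X$-steps. So (F4) applies to each deletion, and $f(B\cup T_X)=f(B)$. Likewise $f(A\cup T_Y)=f(A)$.

Now (F1) and (F2) give
$$k\le f(A)+f(B)+|X\cap Y|-|T| .$$
Apply Lemma 4, using $|A|+|B|=n-|X\cap Y|$ and $s+t=r$. ∎

### 5.2 Proof of Proposition 7

Suppose that both alternatives fail. Decrease $R$ slightly so that they still fail. Our codes then have $k\ge Rn+\Omega(n)$. We will show that $k\le Rn+o(n)$.

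Put
$$\gamma=1-R-2\Delta,\qquad p=R+\Delta,\qquad\lambda=(\sqrt p+\sqrt{R/2})^2 .$$
The quantum Singleton bound gives $\gamma>0$. The failure of (5) gives
$$\rho\gamma<\lambda\le2p+R .\tag{8}$$

**The cover.** Choose recovering sets $J_1,\dots,J_M$ covering $[n]$, where $J_l$ is a recovering set for a point $i_l$ outside all earlier sets. Let $W_l=J_l\setminus\bigcup_{l'<l}J_{l'}$ and $\nu_l=|W_l|$.

Call $l$ *large* if $\nu_l\ge t$, and *small* otherwise. For large $l$, fix a $t$-subset $I_l\subseteq W_l$ containing $i_l$. Let $I^*$ be the union of these subsets, and put $F_l=J_l\setminus I^*$.

**The random process.** Fix $\pi\in[\frac12,1]$. For $l=1,\dots,M$, do the following.

1. Choose a side $Z$, equal to $X$ with probability $\pi$ and to $Y$ otherwise.
2. Let $h_l$ be the unconditional probability that $|J_l\setminus Z|<t$ at this moment. Declare $l$ *forced* with probability $a_l=(1-Nh_l/t)_+$.
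3. Perform a $Z$-step with $J_l$ if $l$ is forced or if $|J_l\setminus Z|<t$. Mark $I_l$ if $l$ is large, and use a fixed rule to choose the marked set otherwise.

The numbers $h_l$ and $a_l$ are deterministic and are defined recursively. All side choices and forcing decisions are independent.

For large $l$ we have $h_l=0$ and $a_l=1$. If $t=1$, every index is large and only the points $i_l$ are marked, so the weak definition suffices.

Let $g_l$ be the expected number of points marked at time $l$. The set $W_l$ is disjoint from both sides before time $l$. Therefore
$$g_l\ge a_l(1-h_l)t+h_l\nu_l>0 .\tag{9}$$

Stop after the largest index $L\le M$ with $\sum_{l\le L}g_l\le\gamma n$. Let $X^0$ be the union of the sets $F_l$ over forced indices $l\le L$ with side $X$. Define $Y^0$ likewise. An unforced step adds only marked points. Every point of $I^*$ lying in a set $J_l$ with $l\le L$ is marked. Hence
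$$X=X^0\cup T,\qquad Y=Y^0\cup T,$$
and the corresponding identities hold at every earlier time.

Let $z_i$ be the number of forced $l\le L$ with $i\in F_l$. Put
$$\Lambda=\sum_i\mathbb Ez_i=\sum_{l\le L}a_l|F_l| .$$
For large $l$, we have $|F_l|\le r\le\rho g_l$. Small indices occur only when $t\ge2$. For these, (9) gives $g_l\ge a_ltr/N$, and so $a_l|F_l|\le N^2g_l/(rt)\le(\rho-1)g_l$. Summing,
$$\Lambda\le\rho\gamma n,\qquad\Lambda-|I^*|\le(\rho-1)\gamma n .\tag{10}$$

**Choosing the bias.** Every integer $z\ge0$ satisfies $1-2^{-z}\le(1+z)/4$. Also $1-\gamma=2p-R$. So at $\pi=\frac12$, (8) and (10) give
$$\mathbb E|X^0|\le\frac{n-|I^*|+\Lambda}4\le\frac{(1-\gamma+\rho\gamma)n}4\le pn .$$

All probabilities in the process are continuous in $\pi$, and every $g_l$ is positive. Along a sufficiently fine grid of values of $\pi$, therefore, $L$ changes by at most $1$ between neighbours, and $\mathbb E|X^0|$ changes by at most $N+1$. So we can fix $\pi$ with $\mathbb E|X^0|\le pn$ such that
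$$\pi=1\qquad\text{or}\qquad\mathbb E|X^0|\ge pn-N-1 .$$
Since $\pi\ge\frac12$, we also have $\mathbb E|Y^0|\le pn$.

**The overlap is small.** Condition on $z_i=z\ge1$. Let $\xi\sim\mathrm{Bin}(z,\pi)$ count the corresponding indices with side $X$. A union bound over the index with side $Y$ gives
$$
\begin{aligned}
\Pr[i\in X^0\cap Y^0]&\le z(1-\pi)\big(1-(1-\pi)^{z-1}\big)\\
&=\frac{1-\pi}\pi\,\mathbb E[\xi\,1_{\xi\ge2}]
\le\frac{2(1-\pi)}\pi\,\mathbb E[\xi-1_{\xi\ge1}].
\end{aligned}
$$
Averaging and summing over $i$,
$$\mathbb E|X^0\cap Y^0|\le\frac{2(1-\pi)}\pi\big(\pi\Lambda-\mathbb E|X^0|\big)\le2(1-\pi)\Big(\lambda-\frac p\pi\Big)n+O(N).$$
By the arithmetic–geometric mean inequality,
$$(1-\pi)(\lambda-p/\pi)\le(\sqrt\lambda-\sqrt p)^2=R/2 .$$
Thus $\mathbb E|X^0\cap Y^0|\le Rn+O(N)$.

The choices at one index change each of $|X^0|$, $|Y^0|$ and $|X^0\cap Y^0|$ by at most $N$. By McDiarmid's bounded-differences inequality, with probability $1-o(1)$,
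$$|X^0|,\ |Y^0|\le pn+n^{2/3},\qquad|X^0\cap Y^0|\le Rn+n^{2/3}.$$
Call such outcomes *typical*. We have $p+\gamma=1-\Delta$ and $R+\gamma=1-2\Delta$. So, for a suitable $e=\Delta n-o(n)$, Lemma 8 applies to a typical outcome at every time when $|T|\le\gamma n+t$.

**Conclusion.** Suppose that some typical outcome reaches $|T|\ge\gamma n$. Applying (7) at the first such time gives $k\le Rn+o(n)$.

Otherwise Lemma 8 applies at time $L$ to every typical outcome, and we may take expectations in it at a cost of $o(n)$. If $L<M$, then $\mathbb E|T|>\gamma n-t$, and (7) again gives $k\le Rn+o(n)$.

It remains to treat $L=M$. Since $|X\cap Y|\le|T|+|X^0\cap Y^0|$, inequality (6) gives
$$k\le\frac sr(n-2e)-\frac tr\,\mathbb E\Big[\frac st|T|-|X^0\cap Y^0|\Big]+o(n).\tag{11}$$

If $i\in X^0\cap Y^0$, then some forced index $l$ with $i\in F_l$ has a different side from the first such index. For that $l$ we have $i\in J_l\setminus W_l$. Two sides differ with probability at most $\frac12$, so
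$$\mathbb E|X^0\cap Y^0|\le\tfrac12\sum_la_l(N-\nu_l).$$

We claim that, for every $l$,
$$\frac stg_l-\frac{a_l(N-\nu_l)}2\ge\frac{s\nu_l}N .\tag{12}$$
Since $h_l\ge(1-a_l)t/N$, inequality (9) gives
$$\frac stg_l\ge a_ls(1-h_l)+(1-a_l)\frac{s\nu_l}N .$$
So it suffices to check, when $a_l>0$, that
$$(N-\nu_l)\Big(\frac sN-\frac12\Big)\ge sh_l .$$
For large $l$ this holds because $h_l=0$ and $r\ge3t$. For small $l$ we have $N-\nu_l\ge r$ and $h_l\le t/N$, so it follows from $s^2/N\ge r/2$. That inequality holds for $r\ge5t$.

Summing (12) shows that the expectation in (11) is at least $sn/N$. Hence
$$k\le\Big(\frac sN-\frac{2s}r\Delta\Big)n+o(n)\le Rn+o(n),$$
where the last step uses $\Delta>\Delta_0(R)$. This is the required contradiction. ∎

### 5.3 Proof of Theorems 1(b), 1(c) and 3(b)

Write $\Delta_0=\Delta_0(R)$. We have $1-R-2\Delta_0=t/N+tR/s$. The left side of (5) decreases with $\Delta$, and the right side increases. So $\Delta^*(R)=\Delta_0$ whenever
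$$\rho\Big(\frac tN+\frac{tR}s\Big)\le\Big(\sqrt{R+\Delta_0}+\sqrt{R/2}\Big)^2 .\tag{13}$$

For $r\ge5t$, the left side of (13) is $1+R+O(t/r)$. The right side is $\frac12+R+\sqrt{R(1+R)}+O(t/r)$. The function $\sqrt{R(1+R)}$ equals $\frac12$ at $R_\infty$ and has derivative at least $1$. This proves Theorem 1(c); taking $C\ge5$ makes the statement vacuous for $r<5t$.

The same estimates, applied to the two alternatives of Proposition 7 with $\Delta\ge\Delta_0$, prove Theorem 3(b).

Now let $t=1$ and $r\ge4$, and put $y=r/(NR)>1$. After expanding and squaring, (13) becomes
$$(y+3/s)^2\le4(y+1-1/s).$$
The roots are $2-3/s\pm\sqrt{8-16/s}$, and the smaller is below $1$. So (13) is equivalent to $R\ge R_r$. This proves Theorem 1(b).

For $r\ge5$ we have $\sqrt{8(r-1)(r-3)}\ge2.8r-6$. The inequality $R_r\le10/39$ then follows from $(r-5)(9r+22)\ge0$. Part (a) covers $r\le4$, which completes the proof of Theorem 1. ∎

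## 6. Overlapping recovering sets do better

In a partitioned code, an erasure pattern can fill about half of the blocks and leave the others untouched. The checks of the untouched blocks are then wasted.

We add a small population of *shared* qudits, arranged along walks in an expander. A pattern that avoids many recovering sets must then avoid most shared qudits. We also make each shared qudit carry slightly more information than the others. A pattern that wastes many checks therefore erases less information.

**Proposition 9.** Fix $0\le R<1$, an integer $j\ge2$, and $0<\epsilon<1$. Put $\phi(y)=(1-\epsilon)y+\epsilon y^j$, and let $x\in(0,1)$ satisfy $\phi(x)=(1-R)/2$. Define
$$\mu=1+(j-1)\epsilon,\qquad\omega=\frac\mu{1+x+\dots+x^{j-1}},\qquad\Gamma=\omega\Big(1+\frac R\epsilon\Big).$$
For every $\Gamma'>\Gamma$ and all sufficiently large $r/t$, the relative distance
$$\Delta=\frac{1-R}2-\frac{\Gamma't}{2N}$$
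is achievable by CSS $(r,\delta)$-qLRCs at some rate greater than $R$.

*Proof.* Fix a small $\lambda>0$. Take an infinite family of $D$-regular graphs whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value. Let $M$ denote the number of vertices. Below, $o(1)$ refers to $N/t\to\infty$ and is uniform in $M$.

We use the expander walk bound [17, Theorem 4.17]. Among the $MD^{j-1}$ walks with $j$ vertices, the fraction that stay in a given set of density $y$ is at most
$$(y+\lambda(1-y))^j\le y^j+j\lambda .\tag{14}$$

**The recovering sets.** Positions are grouped into *cells* of size $2t$. Give each vertex $\lfloor(1-\epsilon)N/(2t\mu)\rfloor$ private cells. Give each walk $\lfloor\epsilon N/(2t\mu D^{j-1})\rfloor$ shared cells.

Let $J_v$ consist of the private cells of $v$ and the cells of all walks that visit $v$. At most $jD^{j-1}$ walks visit $v$, so $|J_v|\le N$. The number of positions is $n=(1+o(1))MN/\mu$, and a fraction $\epsilon+o(1)$ of them are shared.

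For a vertex set $U$, put $J_U=\bigcup_{v\in U}J_v$. For $A\subseteq[n]$, define
$$\sigma(A)=\max_U\Big(t|U|-\tfrac12|A\cap J_U|\Big)\ge0 .$$

**The local checks.** Work over a large field $\mathbb F_q$. Let $G_X$ generate a $[2t,t]$ MDS code, and let $G_Z$ generate its dual.

Define a matrix $H_X$ with $t$ rows for each vertex and $n$ columns. Its block at a vertex $v$ and a cell $C\subseteq J_v$ is $B_{vC}G_X$, where $B_{vC}$ is a $t\times t$ matrix. All other blocks are zero. Define $H_Z$ in the same way from $G_Z$, with its own coefficient matrices. Then $H_XH_Z^{\mathsf T}=0$, and this remains true if whole cells are deleted.

We claim that the coefficients can be chosen so that both $H=H_X$ and $H=H_Z$ have the following properties.

- (i) In the rows of a vertex $v$, any $t$ columns from $J_v$ are independent.
- (ii) For every $A\subseteq[n]$, the columns in $A$ have rank at least $tM-\sigma(A)$.

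Let $A'$ contain at most $t$ positions from each cell. Any $t$ columns of $G_X$ or $G_Z$ are independent. So the entries of $H$ at the rows of $v$ and the columns in $A'\cap J_v$ can be prescribed arbitrarily, for all $v$ at once. Every matching of rows to such columns therefore gives a minor that is a nonzero polynomial in the coefficients. This covers the minors needed for (i).

For (ii), let $A'$ contain $\min(t,|A\cap C|)\ge|A\cap C|/2$ positions of $A$ from each cell $C$. By the deficiency form of Hall's theorem, there is a matching of size
$$tM-\max_U\big(t|U|-|A'\cap J_U|\big)\ge tM-\sigma(A).$$
For large $q$, all of these finitely many polynomials can be made nonzero simultaneously. This proves the claim.

**The layers.** Put $b=\lceil\epsilon N/(\omega t)\rceil$. Take $b-1$ copies of the CSS code with checks $H_X,H_Z$. Add one further copy in which all private cells are deleted. Let $K$ be the number of logical qudits of this direct sum. If there are $n_0$ private positions, then
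$$K\ge bn-n_0-2btM .$$

Put $e=\lfloor\Delta n\rfloor$. Let $A$ be a set of $e$ positions, of which $e_0(A)$ are private. By (ii), the kernel of either check matrix of the direct sum has a subspace supported on $A$ of dimension at most
$$be-e_0(A)-(b-1)tM+b\,\sigma(A).$$
Let $\tau$ be the largest of these subspace dimensions, over all such $A$.

Apply Lemma 5 to the direct sum, with $m=1$ and $\kappa=K-2\tau$. The estimate below shows that $\kappa>0$. Group the $b$ layers at each position into one qudit, fixing the missing layer of a private position to $|0\rangle$.

The resulting code has distance greater than $e$. By (i), measuring the checks of $v$ identifies any Pauli error on $t$ known positions of $J_v$, in every layer. So each $J_v$ is a recovering set. Finally,
$$k=\frac{K-2\tau}b\ge n-2e-\frac{2tM}b-\max_{|A|=e}\Big[\frac{n_0-2e_0(A)}b+2\sigma(A)\Big].\tag{15}$$

**The estimate.** Fix $A$, and let $\eta$ be the fraction of the shared positions that lie in $A$. Let $U$ attain $\sigma(A)$, and put $y=1-|U|/M$.

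Since $\sigma(A)\ge0$, we have $|A\cap J_U|\le2tM=o(n)$. The complement of $J_U$ contains a fraction $y$ of the private positions. By (14), it contains at most a fraction $y^j+j\lambda$ of the shared positions. Hence
$$\eta\le y^j+j\lambda+o(1),\qquad\phi(x)\le\phi(y)+j\lambda+o(1).$$
Since $\phi'\ge1-\epsilon$, the second inequality gives $y\ge x-O(\lambda)-o(1)$.

We have $n_0-2e_0(A)=(R+\epsilon(2\eta-1)+o(1))n$ and $\sigma(A)\le tM(1-y)$. So the bracket in (15) is at most
$$\frac{tn}N\big(h(y)+O(\lambda)+o(1)\big),\qquad h(y)=\omega\Big(\frac R\epsilon+2y^j-1\Big)+2\mu(1-y).$$

The function $h$ is convex, and our choice of $\omega$ gives $h(x)=h(1)=\Gamma$. Thus $h(y)\le\Gamma+O(\lambda)+o(1)$. Also $2tM/b=o(tn/N)$. Therefore
$$\frac kn\ge R+\frac tN\big(\Gamma'-\Gamma-O(\lambda)-o(1)\big).$$
Choose $\lambda$ small and then $r/t$ large, so that the right side exceeds $R$. Then let $M\to\infty$. ∎

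**Proof of Theorem 3(a).** Proposition 9 gives $\limsup P(R)\le\Gamma$. Take $j=2$ and $\epsilon=1/3$. Then $(1+x)^2=(5-3R)/2$, and
$$\Gamma=\frac43(1+3R)\sqrt{\frac2{5-3R}} .$$
The ratio $\Gamma/(1+R)$ increases with $R$. At $R=1/12$ we have
$$\Gamma^2=\frac{200}{171}<\frac{169}{144}=(1+R)^2 .$$
The comparison with partitioned codes follows from the remark at the end of Section 4. ∎

**Proof of Theorem 3(c).** Take $j=\lceil\log_2(1/R)\rceil$ and $\epsilon=\sqrt{R/j}$. Since $x\ge(1-R)/2$, we have $1+x+\dots+x^{j-1}\ge2(1-R)/(1+R)$. Hence
$$\Gamma\le\frac12\big(1+\sqrt{Rj}\big)^2\,\frac{1+R}{1-R}=\frac12+O\big(\sqrt{R\log(1/R)}\big).\qquad∎$$

**Proof of Theorem 3(d).** Take $R=0$ and $\epsilon=j^{-2}$ in Proposition 9. Then $x\ge\frac12$, so
$$\Gamma\le\frac{1+1/j}{2(1-2^{-j})}.$$
This tends to $\frac12$ as $j\to\infty$, which gives the lower bound. For the upper bound, Proposition 7 gives
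$$\Delta^*(R)\le\max\Big(\frac r{2N},\frac\rho{2\rho+1}\Big)=\frac12-(1+o(1))\frac t{4r}$$
for every $R>0$. ∎

## 7. What remains open

We have not determined $\Delta^*$ at every rate. For large $r/t$, overlap helps at rates up to $1/12$ and does not help at rates above $(\sqrt2-1)/2$. We do not know where the change occurs, nor the exact penalty below it. For $\delta\ge3$ and intermediate values of $r/\delta$, only the range in Theorem 1(a) is covered.

The codes in Theorem 3 use generic coefficients and very large alphabets. We do not know the smallest locality at which overlap improves the asymptotic tradeoff. By Theorem 1(a), it must exceed $2\delta$.
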